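\documentclass[11pt,reqno]{amsart}

\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}

\title[Monic polynomials and low-rank matrices]
{Monic polynomials and low-rank matrices\\with three off-diagonal values over $\mathbb{F}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rakhmonov and Yip recently settled a problem of Bukh by showing that any
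three elements of $\F_p$ can be prescribed as the off-diagonal values of a
symmetric $n\times n$ matrix with zero diagonal and rank $O(n^{1/3})$.
We give a shorter proof, in which the matrix is written down explicitly.
Up to an affine change, its entries count the points of a fixed set at which
two linearized polynomials agree. This set consists of the monic polynomials
whose coefficients lie in prescribed subspaces, and its intersections with
lines are found by comparing coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite subset $L$ of a field. A square matrix with zeros on the
diagonal and elements of $L$ in all other positions is called an
\emph{$L$-matrix}. Bukh~\cite{bukh-ranks} studied how small the rank of such
a matrix can be, a question that underlies many uses of linear algebra in
combinatorics. When $L$ consists of three nonzero elements, an $L$-matrix of
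order $n$ has rank at least $n^{1/3}-1$. Problem~7 of~\cite{bukh-problems}
asks whether this is sharp, up to a constant factor, for all such subsets of
a prime field $\F_p$. Rakhmonov and Yip~\cite[Theorem~1.1]{RY} proved that
it is.

\begin{thm}[Rakhmonov--Yip]\label{thm:main}
Suppose that $p$ is prime and that $L\subseteq\F_p$ has exactly three
elements. Then symmetric $L$-matrices of order $n$ and rank at most
$C_{p,L}n^{1/3}$ exist over $\F_p$ for all $n\geq1$, with $C_{p,L}$
independent of $n$. When $0\notin L$, no smaller exponent can replace $1/3$.
\end{thm}

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm:main}.

The argument in~\cite[Section~6]{RY} looks for a subset of a finite
projective plane whose size and line intersections have prescribed residues
modulo $p$. Its main step replaces a planar set by a cone over it. The cone
must again lie in a plane, over a larger field, and this imposes general
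position conditions on its vertex and its fibres. A closure argument on the
attainable residues then shows that some sequence of such steps reaches the
required size.

We do not ask for a planar set. There are then no general position
conditions to arrange, and the set can be defined in one formula. It
resembles a projective space in which the $j$th coordinate has its own
order $n_j$: there are $1+n_0+n_0n_1+\cdots$ points, and the line through
any two of them contains $n_j+1$ points for some $j$. A geometric series
takes the place of the closure argument. The only role of planarity was to
ensure that three independent points never satisfy one of the linear
equations defining the matrix, and we obtain this instead by counting the
roots of a polynomial.

Several ingredients come from~\cite{RY}: the affine normalization of $L$,
the matrix of agreement counts, the use of subspaces as fibres, and a tower
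of fields whose orders are primitive roots modulo $p$. Indeed, our set can be
viewed as an iterated cone of their type, with each vertex placed in a new
dimension. The linearized polynomials in Section~\ref{sec:matrix} form one
of the rank-metric codes of Delsarte~\cite{delsarte} and
Gabidulin~\cite{gabidulin}. Producing restricted intersections from
configurations of vectors is an old device in extremal set theory; see
\cite{frankl} and the recent paper~\cite{KT}. The further results
of~\cite{RY} that rest on a construction in characteristic two, namely small
constants in special cases and a rank bound over $\mathbb Q$, are not
considered here.

\subsection*{Outline of the proof}
Section~\ref{sec:parameters} chooses the orders $n_j$ modulo $p$ and
realizes them as sizes of subspaces $U_j$. Section~\ref{sec:construction}
defines the set $S$ and counts its points on a line.
Section~\ref{sec:matrix} turns $S$ into a matrix, and
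Appendix~\ref{sec:lower} recalls why the exponent cannot be lowered. Apart
from basic facts about finite fields, we quote only Dirichlet's theorem that
every nonzero residue class modulo $p$ contains a prime.

\subsection*{Notation}
The field of order $q$ is denoted by $\F_q$, the rank of a matrix by $\rk$,
and a square matrix of ones by $\J$. An integer that appears in an identity
in $\F_p$ stands for its residue.

\begin{remark}\label{rem:zero}
For $0\in L$ there is nothing to prove, as the zero matrix is an $L$-matrix.
From now on $0\notin L$, which forces $p\geq5$.
\end{remark}

\section{Choice of residues and fields}\label{sec:parameters}

Since $3\neq0$ in $\F_p$, we can label $L=\{a,b,c\}$ so that $3b\neq a+b+c$.
Define
\[
  \theta\coloneqq\frac{c-b}{b-a},\qquad
  \psi(z)\coloneqq a+(b-a)z\qquad(z\in\F_p).
\]
Then $\theta\notin\{0,1\}$ and
\begin{equation}\label{eq:psi}
  \psi(0)=a,\qquad \psi(1)=b,\qquad \psi(1+\theta)=c.
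\end{equation}

\begin{lemma}\label{lem:residues}
There are an integer $N\geq1$ and residues
$t_0,\ldots,t_{N-1}\in\{-1,\theta\}$ such that
\[
  D\coloneqq1+t_0+t_0t_1+\cdots+t_0t_1\cdots t_{N-1}
  \qquad\text{satisfies}\qquad \psi(D)=0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:residues}]
Take a positive integer $m$ with $m(c-a)=b$ in $\F_p$, and let
$t_0,\ldots,t_{N-1}$ consist of $m$ copies of the block
\[
  -1,\ \theta,\ -1,\ \underbrace{\theta,\ \ldots,\ \theta}_{p-2}.
\]
The product of a block is $\theta^{p-1}=1$. The terms of $D$ are therefore
$m$ copies of
\[
  1,\ -1,\ -\theta,\ \theta,\ \theta^2,\ \ldots,\ \theta^{p-2},
\]
followed by a final $1$. As $\theta\notin\{0,1\}$, we have
$1+\theta+\cdots+\theta^{p-2}=0$, so each copy sums to $-(1+\theta)$. Hence
$D=1-m(1+\theta)$ and $\psi(D)=b-m(c-a)=0$.
\end{proof}

By Dirichlet's theorem, some prime $r$ is a primitive root modulo $p$.
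Consider the fields
\[
  K_0\supset K_1\supset\cdots\supset K_N,\qquad |K_j|=r^{p^{N-j}}.
\]
For $0\leq j<N$, the field $K_j$ has dimension $p$ over $K_{j+1}$, and
$|K_{j+1}|\equiv r\pmod p$ by Fermat's little theorem. Every nonzero residue
is thus the size of a $K_{j+1}$-subspace of $K_j$, and we choose such a
subspace $U_j\subseteq K_j$ with
\begin{equation}\label{eq:sizes}
  |U_j|=t_j\quad\text{in }\F_p.
\end{equation}
If $i<j$, then $K_j\subseteq K_{i+1}$. Consequently,
\begin{equation}\label{eq:absorb}
  \lambda U_i\subseteq U_i\qquad(i<j,\ \lambda\in K_j).
\end{equation}

\section{The polynomial construction}\label{sec:construction}

Let $V$ be the $K_0$-vector space of polynomials in $K_0[T]$ of degree at
most $N$, and let
\[
  S\coloneqq\bigl\{T^d+u_{d-1}T^{d-1}+\cdots+u_0:\
     0\leq d\leq N,\ u_i\in U_i\text{ for all }i<d\bigr\}\subseteq V.
\]
Counting by degree and using~\eqref{eq:sizes}, we find that
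\begin{equation}\label{eq:total}
  |S|=1+|U_0|+|U_0||U_1|+\cdots+|U_0|\cdots|U_{N-1}|=D\quad\text{in }\F_p.
\end{equation}
Two distinct elements of $S$ are linearly independent, because both are
monic.

\begin{lemma}\label{lem:lines}
The $K_0$-span of two distinct elements of $S$ contains exactly $|U_j|+1$
elements of $S$ for some $j<N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Call the two elements $f$ and $g$. We may assume that $\deg g<\deg f$.
Indeed, if the degrees are equal, let $uT^j$ be the leading term of $g-f$.
Then $j<\deg f$, and the coefficient of $T^i$ in $g-f$ lies in $U_i$ for
each $i\leq j$. In particular $u\in K_j$, so $u^{-1}(g-f)\in S$
by~\eqref{eq:absorb}. Replacing $g$ by this polynomial does not change the
span.

Put $j\coloneqq\deg g<\deg f$. The monic polynomials in the span are $g$ and
the polynomials $f+\lambda g$ with $\lambda\in K_0$. The coefficient of
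$T^j$ in $f+\lambda g$ lies in $U_j$ if and only if $\lambda\in U_j$. For
such $\lambda$, the coefficient of $T^i$ lies in $U_i$ for every $i<j$
by~\eqref{eq:absorb}, while the coefficients above $T^j$ are those of $f$.
So $f+\lambda g\in S$ exactly when $\lambda\in U_j$. Together with $g$, this
gives $|U_j|+1$ elements.
\end{proof}

\section{The agreement matrix and the rank bound in $\F_p$}\label{sec:matrix}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $q\coloneqq|K_0|$, so that $|V|=q^{N+1}$. Given $n\geq1$, let $Q$ be the
power of $|V|$ with $n^{1/3}<Q\leq|V|n^{1/3}$. Then $\F_Q$ is an extension
of $K_0$ of degree at least $N+1$. Fix a $K_0$-linear injection
$V\to\F_Q$ and use it to regard $S$ as a subset of $\F_Q$. For
$\vx=(x_0,x_1,x_2)$ and $\vy$ in $\F_Q^3$, define
\[
  P_{\vx}(Z)\coloneqq x_0Z+x_1Z^q+x_2Z^{q^2},\qquad
  \A_{\vx,\vy}\coloneqq\bigl|\{s\in S:P_{\vx}(s)=P_{\vy}(s)\}\bigr|\in\F_p.
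\]
The matrix $\A$ is symmetric, and its diagonal entries equal $D$
by~\eqref{eq:total}.

Let $\vx\neq\vy$. The nonzero polynomial $P_{\vx}-P_{\vy}$ has degree at
most $q^2$ and acts $K_0$-linearly on $\F_Q$, so its roots in $\F_Q$ form a
$K_0$-subspace of dimension at most two. If this subspace contains two
distinct elements of $S$, then it is their span, and Lemma~\ref{lem:lines}
gives $\A_{\vx,\vy}=t_j+1\in\{0,1+\theta\}$ for some $j$. Otherwise
$\A_{\vx,\vy}\in\{0,1\}$. By~\eqref{eq:psi} and Lemma~\ref{lem:residues},
applying $\psi$ to each entry yields a symmetric $L$-matrix
\[
  \M\coloneqq a\J+(b-a)\A
\]
of order $Q^3>n$.

Each $s\in S$ contributes to $\A$ a $0$--$1$ matrix whose row $\vx$ depends
only on $P_{\vx}(s)\in\F_Q$. That matrix has at most $Q$ distinct rows, and
hence rank at most $Q$. Since $|S|<|V|$, we obtain
\[
  \rk(\M)\leq1+|S|Q\leq|V|Q\leq|V|^2n^{1/3}.
\]
The space $V$ does not depend on $n$, so a principal submatrix of $\M$ of
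order $n$ proves the first assertion with $C_{p,L}=|V|^2$. The second
assertion follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{remark}\label{rem:constant}
Let $r$ be the least prime primitive root modulo $p$. The general bound
recorded in~\cite[Remark~6.3]{RY} is $C_{p,L}\leq2r^{3(2p-1)^{p-1}}$. The
shortening argument used there also applies here, and shows that nothing is
lost in this respect. Put $z_N=1$ and $z_j=1+t_jz_{j+1}$, so that $z_0=D$.
If $z_i=z_j$ with $i<j$, then deleting $t_i,\ldots,t_{j-1}$ leaves $D$
unchanged. Lemma~\ref{lem:residues} therefore holds with $N\leq p-1$, and
then $C_{p,L}=r^{2(N+1)p^N}\leq r^{2p^p}$.
\end{remark}

\appendix
\section{The lower bound on the rank}\label{sec:lower}

The following estimate is well known; a sharper form appears
in~\cite[Proposition~1]{bukh-ranks}.

\begin{prop}\label{prop:lower}
If $a,b,c$ are nonzero elements of a field and $\M$ is an
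$\{a,b,c\}$-matrix of order $n$, then $\rk(\M)\geq n^{1/3}-1$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The entrywise product of $\M-a\J$, $\M-b\J$ and $\M-c\J$ is $-abc$ times the
identity matrix, so it has rank $n$. It is also a submatrix of the Kronecker
product of these three matrices, whose rank is at most $(\rk(\M)+1)^3$.
\end{proof}

\end{document}
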